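\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sign}{\operatorname{sign}}

\title{Computing Correlated Equilibria under Shared Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In generalized games, the strategies available to a player depend on what the others play. Finding a constrained \emph{correlated equilibrium} (CE) of such a game is $\PPAD$-hard, and so is finding a \emph{coarse} one (CCE), already with two players. The known reduction gives different constraints to different players. It has been open whether hardness persists in the classical model where the constraints are \emph{shared}. We show that the answer depends on the deviations. In two-player normal-form games with arbitrary shared constraints, a constrained $\epsilon$-CCE can be computed in time polynomial in the size of the game and $\log(1/\epsilon)$, even though the set of equilibria is not convex. For any fixed number of players, we give a fully polynomial-time approximation scheme when either the constraints are additive across players or the utilities are sums of pairwise terms. The additive result extends to Rosen's concave games with jointly convex constraints, with no monotonicity assumption. For CEs, sharing does not help: the problem is $\PPAD$-hard with two players, even if the constraints involve only the action of one of them.
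\end{abstract}

\section{Introduction}

Firms under a common emission cap, senders on a congested link, and generators on a power grid all face constraints that couple their choices. Games with coupled constraints go back to \citet{arrow1954}. Their best-known form is due to \citet{rosen1965}: there is one feasible set, \emph{shared} by all the players, and a player may deviate only if the outcome stays in that set. Nash equilibria are $\PPAD$-hard to find even without constraints \citep{chen2009}. It is therefore natural to turn to the \emph{correlated equilibrium} (CE) of \citet{aumann1974} and the \emph{coarse correlated equilibrium} (CCE) of \citet{moulin1978}, which in unconstrained games are solutions of linear programs.

\citet{bernasconi2023} studied constrained versions of these notions under the name of \emph{constrained Phi-equilibria}. They showed that the equilibria need not form a convex set. They also gave an algorithm that is polynomial for a fixed number of constraints, and quasi-polynomial for a fixed error $\epsilon$. They asked whether an $\epsilon$-equilibrium can always be found in time polynomial in the instance size and $1/\epsilon$. \citet{bernasconi2025} answered negatively: the problem is $\PPAD$-complete, even for CCEs of two-player games.

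That reduction relies on an asymmetry. One player is forced to copy the marginal strategy of the opponent, while the opponent deviates freely. It thus says nothing about shared constraints, and \citet{ni2025} ask whether sharing avoids the intractability. To the best of our knowledge, neither an efficient algorithm nor a hardness result was known for finding an equilibrium in this case.

\subsection{Original Contributions}

We settle the question for two-player normal-form games, as summarized in Table~\ref{tab:results}. We also settle it for any fixed number of players in two broad classes of games.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\toprule
 & Player-specific constraints & Shared constraints\\
\midrule
CCE & $\PPAD$-hard \citep{bernasconi2025} & \textbf{polynomial time} (Theorem~\ref{thm:two})\\
CE & $\PPAD$-hard \citep{bernasconi2025} & $\PPAD$-\textbf{hard} (Theorem~\ref{thm:hard})\\
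\bottomrule
\end{tabular}
\caption{Finding one constrained $\epsilon$-equilibrium of a two-player game.}
\label{tab:results}
\end{table}

We start from the negative side. Finding a constrained CE is $\PPAD$-hard even if the constraints depend only on the action of one player (Theorem~\ref{thm:hard}). Hence, for CEs, hardness does not need any coupling in the constraints.

Our main result is that constrained CCEs behave differently. With two players and arbitrary shared constraints, $O(\log(1/\epsilon))$ linear programs suffice to compute an exactly feasible $\epsilon$-CCE (Theorem~\ref{thm:two}). The numbers of actions and constraints are unrestricted, the game is general-sum, and no strict feasibility is needed.

Next, we consider $n$ players. We compute an $\epsilon$-CCE of an instance $I$ in time $(n/\epsilon)^{O(n)}\poly(|I|)$ in two cases: arbitrary shared constraints with pairwise utilities (Theorem~\ref{thm:pairwise}), and arbitrary utilities with additive shared constraints (Theorem~\ref{thm:additive}). The second case is the usual model of shared resources. Its proof extends to concave games with jointly convex constraints (Theorem~\ref{thm:concave}).

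The algorithms follow one plan. Once we fix a weight for each player, the weighted sum of the regrets can be controlled by solving a \emph{monotone} problem, even though the game is not monotone. The only non-convex task left is to choose the weights, which live in dimension $n-1$. For pairwise utilities, the monotone problem is an explicit linear program. For additive constraints, we build a monotone operator one query at a time (Lemma~\ref{lem:extension}).

\subsection{Related Works}

\paragraph{Generalized Nash Equilibria}
\citet{facchinei2010} survey this area. With shared convex constraints, the standard approach solves a variational inequality for a weighted sum of the players' gradients, following \citet{rosen1965}. Its efficiency guarantees require assumptions such as monotonicity. Expected variational inequalities \citep{zhang2025} drop this requirement, but they bound the total regret against one jointly feasible profile. This does not control unilateral deviations, each of which may use all the slack in the constraints.

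\paragraph{Constrained Correlated Equilibria}
\citet{boufous2023} study CEs with a shared feasible set, and \citet{chen2022} and \citet{ni2025} study constrained CEs in Markov games. The closest algorithmic result is by \citet{bernasconi2023}, who compute CCEs in polynomial time when each player's costs depend only on that player's action. In that case the equilibria form a convex set. \citet{anagnostides2026} prove hardness for CEs of games whose strategy sets are polytopes. There, the recommendations are points of the polytope, whereas our games are explicit and our constraints hold in expectation.

\paragraph{Techniques}
We borrow several classical ideas. Splitting a game into a common-interest part and a zero-sum part is standard; see \citet{kalai2013}. Searching over weights parallels the approach of \citet{negishi1960} to market equilibria. Answering a profile of deviations with their product comes from \citet{hart1989} and \citet{papadimitriou2008}. Lemma~\ref{lem:extension} is modeled on the extension theorems for monotone sets of \citet{minty1962} and \citet{debrunner1964}. Like the reduction of \citet{bernasconi2025}, ours uses zero-sum payoffs to cancel the effect of correlation.

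\section{Preliminaries}\label{sec:prelim}

This section fixes the model, which is that of \citet{bernasconi2023} with one cost function for all the players.

\subsection{Normal-form Games with Shared Constraints}

Each player $i\in[n]:=\{1,\dots,n\}$, with $n\ge 2$, has a finite set $\A_i$ of at most $s$ actions. Utilities are functions $u_i:\A\to[0,1]$, where $\A:=\prod_i\A_i$. The players share a cost function $c:\A\to[-1,1]^m$. We extend functions on $\A$ to \emph{correlated strategies} $z\in\Delta_\A$ by taking expectations. The set of \emph{safe} correlated strategies is
\[
\Sf:=\{z\in\Delta_\A \mid c(z)\le 0\}.
\]
We let $X_i:=\Delta_{\A_i}$ and $X:=\prod_i X_i\subseteq\R^d$, with $d:=\sum_i|\A_i|$. We write $x(z)\in X$ for the profile of marginals of $z$, and $z_{-i}$ for the joint distribution of the actions of the players other than $i$.

\begin{definition}
The constraints are \emph{additive} if $c(a)=\sum_i c_i(a_i)$ for given functions $c_i:\A_i\to\R^m$. The utilities are \emph{pairwise} if $u_i(a)=\sum_{j\ne i}u_{ij}(a_i,a_j)$ for given functions $u_{ij}$ with values in $[0,\frac1{n-1}]$.
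\end{definition}

Every two-player game has pairwise utilities.

\subsection{Constrained CEs and CCEs}

A \emph{deviation} of player $i$ is a map $\phi_i:\A_i\to\Delta_{\A_i}$. We denote by $\phi_i\diamond z$ the distribution obtained by drawing $a\sim z$ and replacing $a_i$ with a sample from $\phi_i(a_i)$. The deviation is \emph{safe} at $z$ if $\phi_i\diamond z\in\Sf$. It is \emph{coarse} if $\phi_i$ is constantly equal to some $h_i\in X_i$, in which case $\phi_i\diamond z=h_i\otimes z_{-i}$.

\begin{definition}
A \emph{constrained $\epsilon$-CE} is a $z\in\Sf$ such that $u_i(\phi_i\diamond z)\le u_i(z)+\epsilon$ for every player $i$ and every deviation $\phi_i$ that is safe at $z$. A \emph{constrained $\epsilon$-CCE} is defined in the same way, using only coarse deviations.
\end{definition}

With \emph{player-specific} constraints, each player has a separate cost function instead. Then $z$ must satisfy everybody's constraints, but a deviation has to satisfy only those of the deviator.

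We measure the gain from a coarse deviation, and the \emph{regret} of player $i$, by
\[
r_i(h_i,z):=u_i(h_i\otimes z_{-i})-u_i(z),\qquad
R_i(z):=\max\{r_i(h_i,z)\mid h_i\in X_i,\ h_i\otimes z_{-i}\in\Sf\}.
\]
Thus, $z\in\Sf$ is a constrained $\epsilon$-CCE if and only if $R_i(z)\le\epsilon$ for all $i$.

\subsection{Computing Constrained Equilibria}

An instance $I$ lists the utilities and the costs as rational numbers, and $|I|$ is its size in bits. We take $\epsilon\le 1$ to be a power of $\frac12$. Our algorithms rely on the following assumption.

\begin{assumption}\label{ass:safe}
The set $\Sf$ is non-empty, and at every $z\in\Sf$ every player has a safe coarse deviation.
\end{assumption}

Unlike the Slater-type condition of \citet{bernasconi2023}, this asks for no slack, and it concerns only safe $z$. With additive constraints it holds whenever $\Sf\neq\varnothing$, since a player can deviate to their own marginal. We use it through its consequence that $R_i(z)\ge-1$ for all $z\in\Sf$.

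\section{Challenges of Shared Constraints}\label{sec:hard}

In this section, we show two things that sharing does not achieve. First, it does not make the set of CCEs convex, so one cannot simply average solutions.

\begin{example}
Let $\A_1=\A_2=\{0,1\}$, $c(a)=a_1+a_2-1$, $u_1(a)=\frac14(1+a_1(4a_2-1))$, and $u_2=0$. The profile $(0,0)$ is a constrained CCE, because action $1$ would hurt player~1. The profile $(0,1)$ is also one, because action $1$ is unsafe for player~1. At their even mixture, player~1 can safely play action $1$ with probability $\frac12$, and gains $\frac18$.
\end{example}

Second, sharing does not make CEs tractable. Formally:

\begin{theorem}\label{thm:hard}
Finding a constrained $\frac1{20s}$-CE of a two-player game is $\PPAD$-hard, even if the costs depend only on the action of player~1.
\end{theorem}

Intuitively, we add to a bimatrix game a large side bet in which player~1 guesses the action of player~2. The constraints cap the frequency of each guess. If the two players' actions are correlated, player~1 can use the recommendation to guess better than chance, and player~2 loses more from this than the correlation is worth. An equilibrium must therefore be nearly a product distribution, which yields a Nash equilibrium. The proof is in Appendix~\ref{app:hard}.

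In these instances, every deviation of player~2 at a safe $z$ is safe. Hence, the theorem also holds if the constraints are specific to player~1. In that reading, the instances satisfy the Slater-type condition of \citet{bernasconi2023}, and their polynomial-time algorithm for CCEs with such costs applies. Theorem~\ref{thm:hard} shows that their result has no analogue for CEs, unless $\PPAD$ is solvable in polynomial time.

\section{Computing Constrained CCEs of Two-player Games}\label{sec:two}

In this section, we prove our main result. Section~\ref{sec:lp} gives a linear program that controls a weighted sum of the regrets. We state it for $n$ players with pairwise utilities, as we will use it again later. Section~\ref{sec:balance} shows how to choose the weights when $n=2$.

\subsection{A Linear Program for Weighted Regrets}\label{sec:lp}

Fix weights $\theta\in[0,1]^n$. For correlated strategies $z,z'$ with marginals $x,x'$, let
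\[
\Psi_\theta(z',z):=\frac12\sum_{i}\theta_i\sum_{j\ne i}\Big(u_{ij}(z')-u_{ij}(z)+u_{ij}(x_i',x_j)-u_{ij}(x_i,x_j')\Big),
\]
where $u_{ij}(x_i,x_j)$ is an expectation under independent play. The first two terms compare the common-interest part of the weighted game at $z'$ and at $z$. The last two let the marginals of $z'$ and $z$ play its zero-sum part against each other. The function $\Psi_\theta$ is affine in each argument, and $\Psi_\theta(z',z)=-\Psi_\theta(z,z')$. It thus defines a symmetric zero-sum game in which both sides choose from $\Sf$.

The point of this auxiliary game is that it records the gain from every coarse deviation, up to a term that does not depend on the deviation. Let
\[
w_{ij}(z):=u_{ij}(z)-u_{ij}(x_i,x_j),\qquad
t_i(\theta,z):=\frac12\sum_{j\ne i}\big(\theta_jw_{ji}(z)-\theta_iw_{ij}(z)\big).
\]
We call the $t_i$ \emph{transfers}, since $\sum_i t_i(\theta,z)=0$.

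\begin{lemma}\label{lem:identity}
For every $z\in\Delta_\A$, $i\in[n]$, and $h_i\in X_i$, it holds that
\[
\Psi_\theta(h_i\otimes z_{-i},z)=\theta_i\,r_i(h_i,z)-t_i(\theta,z).
\]
\end{lemma}

\begin{proof}
Let $z'=h_i\otimes z_{-i}$. Then $x_i'=h_i$, and $x_j'=x_j$ for $j\ne i$. Moreover, $a_i$ is independent of the other actions under $z'$. The parenthesis of the pair $(i,j)$ in the definition of $\Psi_\theta$ equals
\[
2u_{ij}(h_i,x_j)-u_{ij}(z)-u_{ij}(x_i,x_j)=2\big(u_{ij}(h_i,x_j)-u_{ij}(z)\big)+w_{ij}(z).
\]
The parenthesis of the pair $(j,i)$ equals
\[
u_{ji}(x_j,h_i)-u_{ji}(z)+u_{ji}(x_j,x_i)-u_{ji}(x_j,h_i)=-w_{ji}(z).
\]
Pairs that do not contain $i$ contribute zero. Summing over $j\neq i$ gives the claim.
\end{proof}

Since the constraints are shared, every safe deviation leads to a point of $\Sf$, which is a legal strategy of the auxiliary game. This is the step that fails with player-specific constraints.

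\begin{lemma}\label{lem:lp}
For every rational $\theta\in[0,1]^n$, one linear program of polynomial size gives a $z_\theta\in\Sf$ such that $\Psi_\theta(z',z_\theta)\le0$ for all $z'\in\Sf$. Moreover, if $z$ is a convex combination of points $z_{\theta'}$ with $\|\theta'-\theta\|_1\le\delta$, then $z\in\Sf$ and
\begin{equation}\label{eq:transfer}
\theta_iR_i(z)\le t_i(\theta,z)+\delta\qquad\forall i\in[n].
\end{equation}
\end{lemma}

\begin{proof}
By antisymmetry and the minimax theorem, $\min_{z\in\Sf}\max_{z'\in\Sf}\Psi_\theta(z',z)=0$. Dualizing the inner maximization turns this into a linear program. Next, each inner sum in the definition of $\Psi_\theta$ lies in $[-2,2]$, so $|\Psi_\theta-\Psi_{\theta'}|\le\|\theta-\theta'\|_1$. As $\Psi_\theta$ is affine in its second argument, $\Psi_\theta(z',z)\le\delta$ for all $z'\in\Sf$. We apply this to $z'=h_i\otimes z_{-i}$ for a safe $h_i$ and use Lemma~\ref{lem:identity}.
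\end{proof}

\subsection{Balancing the Two Regrets}\label{sec:balance}

By Lemma~\ref{lem:lp}, it suffices to make the transfers vanish. With two players there is only one transfer, and we can find a zero of it by bisection.

\begin{theorem}\label{thm:two}
In two-player games with shared constraints satisfying Assumption~\ref{ass:safe}, a constrained $\epsilon$-CCE can be computed in time polynomial in $|I|$ and $\log(1/\epsilon)$.
\end{theorem}

\begin{proof}
Write $\theta=(\sigma,1-\sigma)$, $z_\sigma:=z_\theta$, and
\[
t(\sigma,z):=t_1(\theta,z)=-t_2(\theta,z)=\tfrac12\big((1-\sigma)w_{21}(z)-\sigma w_{12}(z)\big).
\]
Let $\tau:=\epsilon/2$ and $\delta:=\epsilon^2/6$.

We first examine the two extreme weights. At $\sigma=\tau$, inequality~\eqref{eq:transfer} with error zero reads $\tau R_1(z_\tau)\le t(\tau,z_\tau)$ and $(1-\tau)R_2(z_\tau)\le-t(\tau,z_\tau)$. Since $R_1\ge-1$, we have $t(\tau,z_\tau)\ge-\tau$. Hence, if $t(\tau,z_\tau)\le0$, then $R_1(z_\tau)\le0$ and $R_2(z_\tau)\le\tau/(1-\tau)\le\epsilon$, and we return $z_\tau$. Symmetrically, if $t(1-\tau,z_{1-\tau})\ge0$, we return $z_{1-\tau}$.

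Otherwise, we run a bisection on $\sigma$, solving one linear program per step. After $O(\log(1/\epsilon))$ steps we have $\sigma^-,\sigma^+\in[\tau,1-\tau]$ and corresponding solutions $z^-,z^+$ with
\[
|\sigma^+-\sigma^-|\le\delta,\qquad t(\sigma^-,z^-)>0\ge t(\sigma^+,z^+).
\]
The points $z^-$ and $z^+$ may be far apart, so we search the segment between them. For $\lambda\in[0,1]$, let $z^\lambda:=(1-\lambda)z^-+\lambda z^+$ and $f(\lambda):=t(\sigma^-,z^\lambda)$. We have $f(0)>0$. Since $t$ is $1$-Lipschitz in $\sigma$, we also have $f(1)\le\delta$. Along the segment, $w_{12}$ and $w_{21}$ are $3$-Lipschitz in $\lambda$, so $f$ is $\frac32$-Lipschitz. Thus, either $|f(1)|\le\delta$, or $O(\log(1/\epsilon))$ bisection steps find a $\lambda$ with $|f(\lambda)|\le\delta$.

We return this $z^\lambda$. Apply Lemma~\ref{lem:lp} at $\theta=(\sigma^-,1-\sigma^-)$, with error $2\delta$. It gives $z^\lambda\in\Sf$ and $\theta_iR_i(z^\lambda)\le3\delta$ for both players. Therefore, $R_i(z^\lambda)\le3\delta/\tau=\epsilon$. All the weights have $O(\log(1/\epsilon))$ bits, so the running time is as claimed.
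\end{proof}

\section{Any Fixed Number of Players}\label{sec:many}

In this section, we move beyond two players. Section~\ref{sec:general} replaces bisection with a general procedure for choosing the weights. Sections~\ref{sec:pairwise} and~\ref{sec:additive} instantiate it for pairwise utilities and for additive constraints, and Section~\ref{sec:concave} treats concave games. Omitted proofs are in Appendix~\ref{app:many}.

\subsection{General Algorithm}\label{sec:general}

We need solutions that control the weighted regret and vary continuously with the weights. Formally:

\begin{definition}\label{def:certificate}
For $L\geq 1$, a \emph{$(\gamma,L)$-certificate} is a pair of maps $z:\Delta_{[n]}\to\Sf$ and $B:\Delta_{[n]}\to\R^n$ such that, for all $\theta,\theta'\in\Delta_{[n]}$ and $i\in[n]$:
\begin{enumerate}
\item[(a)] $\theta_iR_i(z(\theta))\le B_i(\theta)$;
\item[(b)] $\sum_jB_j(\theta)\le\gamma$;
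\item[(c)] $|B_i(\theta)-B_i(\theta')|\le L\|\theta-\theta'\|_1$.
\end{enumerate}
\end{definition}

A fixed-point argument shows that some weights make all the regrets small at once, and a grid search finds them.

\begin{lemma}\label{lem:kkm}
Given an $(\epsilon/8,L)$-certificate, a constrained $\epsilon$-CCE can be found by evaluating the certificate at $(nL/\epsilon)^{O(n)}$ points of a regular grid.
\end{lemma}

We build both our certificates by interpolation. Let
\[
N:=\lceil48n^2/\epsilon\rceil,\qquad\kappa:=n/N,\qquad\V:=\{0,\tfrac1N,\dots,1\}^n,
\]
and, for $v\in\V$, let $\omega_v(\theta):=\prod_i\max\{0,1-N|\theta_i-v_i|\}$. Then $\omega(\theta)$ is a probability distribution over the corners of a grid cell that contains $\theta$. These corners are within $\ell_1$-distance $\kappa$ of $\theta$ and of each other. Since $\omega(\theta)$ is a product of one-dimensional distributions, it also satisfies
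\begin{equation}\label{eq:omega}
\|\omega(\theta)-\omega(\theta')\|_1\le2N\|\theta-\theta'\|_1.
\end{equation}

\subsection{Pairwise Utilities}\label{sec:pairwise}

Here, it is enough to interpolate the solutions of Section~\ref{sec:lp}.

\begin{theorem}\label{thm:pairwise}
In games with pairwise utilities and shared constraints satisfying Assumption~\ref{ass:safe}, a constrained $\epsilon$-CCE can be computed in time $(n/\epsilon)^{O(n)}\poly(|I|)$.
\end{theorem}

\begin{proof}
Compute $z_v$ for all $v\in\V$ by Lemma~\ref{lem:lp}. Let $z(\theta):=\sum_v\omega_v(\theta)z_v$ and $B_i(\theta):=t_i(\theta,z(\theta))+\kappa$. Property (a) is inequality~\eqref{eq:transfer}. Property (b) holds with $\gamma=n\kappa\le\epsilon/8$, since the transfers sum to zero. Each $w_{ij}$ is bounded by $1$ in absolute value and is $2$-Lipschitz in the $\ell_1$-norm, so \eqref{eq:omega} gives (c) with $L=5nN$. Lemma~\ref{lem:kkm} concludes the proof.
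\end{proof}

\subsection{Additive Constraints}\label{sec:additive}

We now allow arbitrary utilities and assume that the constraints are additive. Let
\[
K:=\Big\{x\in X\ \Big|\ \sum_ic_i(x_i)\le0\Big\}.
\]
Then $z\in\Sf$ if and only if $x(z)\in K$, and $h_i$ is safe at $z$ if and only if $(h_i,x_{-i}(z))\in K$. For $h\in X$ and $\theta\in[0,1]^n$, let $g_\theta(h,z):=\sum_i\theta_ir_i(h_i,z)$.

We use only a few facts about the game. The map $x(\cdot)$ is affine, and $\|x_i\|_1\le1$ on $X_i$. Each $r_i$ takes values in $[-1,1]$, is affine in $h_i$, and is convex in $z$. Finally:
\begin{enumerate}
\item[(P1)] For every $h\in X$, there is a $z^h$ with $x(z^h)=h$ and $r_i(h_i,z^h)=0$ for all $i$.
\item[(P2)] For every $\tilde z$ and $x\in X$, there is a $z$ with $x(z)=x$ and $r_i(h_i,z)\le r_i(h_i,\tilde z)+\|x-x(\tilde z)\|_1$ for all $i$ and $h_i$.
\end{enumerate}
For (P1), take the product of the $h_i$. For (P2), draw $a\sim\tilde z$ and move each $a_i$ according to a maximal coupling of $x_i(\tilde z)$ and $x_i$. The profile changes with probability at most $\frac12\|x-x(\tilde z)\|_1$, and $r_i(h_i,\cdot)$ is the expectation of a function with values in $[-1,1]$.

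The idea is to answer each query $x\in X$ with a correlated strategy $z$ having marginals $x$, together with a vector $\eta$ that plays the role of a gradient. We choose $z$ so that these vectors look as if they came from a monotone game.

\begin{definition}
A \emph{record} is a triple $(\theta,z,\eta)$ with $\theta\in[0,1]^n$, $z\in\Delta_\A$, and $\eta\in[-n,n]^d$. A finite list of records $(\theta^k,z^k,\eta^k)$, with marginals $x^k:=x(z^k)$, is \emph{consistent} if
\begin{align}
g_{\theta^k}(h,z^k)&\le\eta^k\cdot(h-x^k)+\kappa&&\forall k,\ \forall h\in X,\label{eq:c1}\\
(\eta^k-\eta^l)\cdot(x^k-x^l)&\le\|\theta^k-\theta^l\|_1+2\kappa&&\forall k,l.\label{eq:c2}
\end{align}
\end{definition}

The key fact is that a consistent list can be extended to any new query, whatever choices were made before.

\begin{lemma}\label{lem:extension}
Given a consistent list, $\theta\in[0,1]^n$, and $x\in X$, let $e_k:=\|\theta-\theta^k\|_1+\kappa$. There are $z$ with $x(z)=x$ and $\eta\in[-n,n]^d$ such that
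\begin{equation}\label{eq:ext}
g_\theta(h,z)\le\eta\cdot(h-x)\quad\forall h\in X,\qquad
(\eta-\eta^k)\cdot(x-x^k)\le e_k\quad\forall k.
\end{equation}
\end{lemma}

\begin{proof}
Consistency, the bound $|r_i|\le1$, and the triangle inequality give
\begin{equation}\label{eq:old}
g_\theta(h,z^k)\le\eta^k\cdot(h-x^k)+e_k,\qquad
(\eta^k-\eta^l)\cdot(x^k-x^l)\le e_k+e_l.
\end{equation}
The first family of inequalities in \eqref{eq:ext} is affine in $h$. Hence, every convex combination of the inequalities in \eqref{eq:ext} has the form $\Lambda(z,\eta)\le0$, where
\[
\Lambda(z,\eta):=\alpha\big[g_\theta(h,z)-\eta\cdot(h-x)\big]+\sum_k\beta_k\big[(\eta-\eta^k)\cdot(x-x^k)-e_k\big]
\]
for some $h\in X$ and $\alpha,\beta_k\ge0$ with $\alpha+\sum_k\beta_k=1$. By the minimax theorem, it suffices to find, for each $(\alpha,h,\beta)$, a \emph{response} $(z,\eta)$ with $x(z)=x$, $\eta\in[-n,n]^d$, and $\Lambda(z,\eta)\le0$.

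Let $\tilde z:=\alpha z^h+\sum_k\beta_kz^k$. Its marginals are $\tilde x=\alpha h+\sum_k\beta_kx^k$. Let $D:=\|x-\tilde x\|_1$. We take $z$ from (P2), and we set $\eta:=-n\sign(x-\tilde x)$ coordinatewise. The terms of $\Lambda$ that contain $\eta$ add up to $\eta\cdot(x-\tilde x)=-nD$. Moreover, $g_\theta(h,z)\le g_\theta(h,\tilde z)+nD$ and $|\eta^k\cdot(x-\tilde x)|\le nD$. The three multiples of $nD$ cancel, since $-1+\alpha+\sum_k\beta_k=0$, and we obtain
\[
\Lambda(z,\eta)\le\alpha\,g_\theta(h,\tilde z)-\sum_k\beta_k\,\eta^k\cdot(\tilde x-x^k)-\sum_k\beta_ke_k.
\]
By convexity, (P1), and \eqref{eq:old}, we have $g_\theta(h,\tilde z)\le\sum_k\beta_k[\eta^k\cdot(h-x^k)+e_k]$. We also have $\tilde x-x^k=\alpha(h-x^k)+\sum_l\beta_l(x^l-x^k)$. After substituting both, the terms in $h$ cancel:
\begin{align*}
\Lambda(z,\eta)&\le\sum_{k,l}\beta_k\beta_l\,\eta^k\cdot(x^k-x^l)-(1-\alpha)\sum_k\beta_ke_k\\
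&=\frac12\sum_{k,l}\beta_k\beta_l\big[(\eta^k-\eta^l)\cdot(x^k-x^l)-e_k-e_l\big].
\end{align*}
The last expression is at most zero by \eqref{eq:old}.
\end{proof}

System~\eqref{eq:ext} is a linear program in $(z,\eta)$, since it suffices to check pure profiles $h$. Algorithm~\ref{alg:records} uses it to answer the queries of online gradient ascent over $K$, once for each weight vector in $\V$. All the runs share a single list, which is what makes it possible to interpolate between them.

\begin{algorithm}[h]
\caption{Building the records}\label{alg:records}
\begin{algorithmic}[1]
\STATE Start from an empty list, and set $\nu:=\kappa/(2n^2d)$ and $J:=\lceil2n^3d/\kappa^2\rceil$
\FOR{each $v\in\V$ and each $j=1,\dots,J$}
\STATE Let $x^{v,j}$ be the Euclidean projection of $\nu\sum_{l<j}\eta^{v,l}$ onto $K$
\STATE Solve \eqref{eq:ext} for the current list, $\theta=v$, and $x=x^{v,j}$, obtaining $(z^{v,j},\eta^{v,j})$
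\STATE Round each entry of $\eta^{v,j}$ toward zero to a multiple of $\kappa/(2n)$
\STATE Append $(v,z^{v,j},\eta^{v,j})$ to the list
\ENDFOR
\end{algorithmic}
\end{algorithm}

Since $X$ has $\ell_1$-diameter at most $2n$, rounding loosens each inequality in \eqref{eq:ext} by at most $\kappa$. Thus, the list stays consistent and errors do not accumulate.

\begin{lemma}\label{lem:certificate}
The records of Algorithm~\ref{alg:records} define an $(\epsilon/8,9nN)$-certificate, which can be evaluated in time polynomial in $|I|$ and the size of the list.
\end{lemma}

Intuitively, gradient ascent and monotonicity together force the average of the vectors $\eta$ to be nearly normal to $K$ at the average marginals. Such a vector charges every safe unilateral deviation at most a small amount, no matter how much slack the deviation uses.

\begin{theorem}\label{thm:additive}
In games with additive shared constraints and $\Sf\ne\varnothing$, a constrained $\epsilon$-CCE can be computed in time $(n/\epsilon)^{O(n)}\poly(|I|)$.
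\end{theorem}

\begin{proof}
The list has $(N+1)^nJ$ records. Each one requires a projection onto a polytope and a linear program. The data of these problems are the instance, the weights, the rounded vectors $\eta$, and projections of scaled sums of these vectors. All of them have polynomially many bits. The claim follows from Lemmas~\ref{lem:kkm} and~\ref{lem:certificate}.
\end{proof}

\subsection{Concave Games}\label{sec:concave}

The same algorithm applies to the model of \citet{rosen1965}. Now each $X_i\subseteq\R^{d_i}$ is a compact convex set, $d:=\sum_id_i$, and $K\subseteq X$ is a non-empty compact convex set. Each $u_i:X\to\R$ is concave in $x_i$, with a supergradient $F_i(x)$. We normalize so that $\|x_i\|_1\le1$ and $\|F_i(x)\|_\infty\le1$ on $X$. We assume oracles for the $F_i$, for Euclidean projection onto $X$ and $K$, and for linear maximization over each $X_i$. In this setting, feasibility is approximate.

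\begin{theorem}\label{thm:concave}
With $(n/\epsilon)^{O(n)}\poly(d)$ oracle calls and real arithmetic operations, one can compute a finitely supported distribution $\mu$ over $X$ and a point $y\in K$ such that $\|\E_\mu[x]-y\|_1\le\epsilon$ and
\[
\E_{x\sim\mu}\big[u_i(h_i,x_{-i})-u_i(x)\big]\le\epsilon\qquad\text{for all $i$ and all $h_i$ with }(h_i,y_{-i})\in K.
\]
\end{theorem}

\section{Discussion and Open Problems}

Theorems~\ref{thm:hard} and~\ref{thm:two} complete the picture for two players. Among the four cases of Table~\ref{tab:results}, the tractable one is exactly that of coarse deviations and shared constraints. Theorems~\ref{thm:pairwise} and~\ref{thm:additive} extend the positive answer to any fixed number of players, provided that either the utilities or the constraints have additional structure. We do not resolve the remaining case.

\begin{definition}[Open Problem]
Given a three-player game with arbitrary utilities and arbitrary shared constraints satisfying Assumption~\ref{ass:safe}, find a constrained $\epsilon$-CCE in time polynomial in $|I|$ and $1/\epsilon$.
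\end{definition}

Neither of our arguments applies to it. Lemma~\ref{lem:identity} needs the payoff of a deviation to depend only on the opponents' marginals, while Section~\ref{sec:additive} needs safety to depend only on the marginals. We also leave open whether the exponential dependence on $n$ can be avoided in succinct games, and whether decentralized learning dynamics can reach these equilibria efficiently.

\appendix

\section{Proofs Omitted from Section~\ref{sec:hard}}\label{app:hard}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given payoff matrices $U,V\in[0,1]^{k\times k}$, it is $\PPAD$-hard to find a $\frac1k$-approximate Nash equilibrium \citep{chen2009}. We reduce from this problem.

\paragraph{Construction.}
Let $M:=4k$ and $q:=\frac1{2k}$, so that $Mq=2$. Player~1 chooses a pair $(a,j)\in[k]\times\{0,\dots,k\}$, where $j$ is a guess and $j=0$ means no guess. Player~2 chooses $b\in[k]$. The payoffs are
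\[
U[a,b]+M\mathbf 1\{j=b\}\qquad\text{and}\qquad V[a,b]-M\mathbf 1\{j=b\}.
\]
We bring them into $[0,1]$ by adding $M$ to the second one and dividing both by $M+1$. For each $l\in[k]$ there is a cost $\mathbf 1\{j=l\}-q$. Thus, $z$ is safe if and only if $\Pr_z[j=l]\le q$ for all $l\in[k]$. Never guessing makes all the costs equal to $-q$.

The instance has an exact constrained CE. Indeed, take a Nash equilibrium of $(U,V)$, and let player~1 independently guess each $l$ with probability $q$. No safe deviation then improves a player's payoff from either the bet or the bimatrix game.

\paragraph{Soundness.}
Let $z$ be a constrained $\epsilon$-CE. Before normalization, no safe deviation gains more than $\delta:=(M+1)\epsilon$. Let $\pi$ be the distribution of $(a,b)$ under $z$, and let $x$ and $y$ be its marginals. Define
\[
C[a,b]:=\pi[a,b]-x_ay_b,\qquad\Gamma:=\sum_{a,b}|C[a,b]|,\qquad W:=M\Pr_z[j=b]-2.
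\]
Every column of $C$ sums to zero. In particular, $|U(\pi)-U(x,y)|\le\Gamma/2$, and likewise for $V$. We consider three deviations.

First, player~2 can always play a fixed action $b'$. This is safe, and the loss from the bet is at most $Mq=2$. Hence, $V(x,b')-2\le V(\pi)-(W+2)+\delta$, which gives
\begin{equation}\label{eq:p2}
V(x,b')+W\le V(x,y)+\Gamma/2+\delta\qquad\forall b'\in[k].
\end{equation}
Averaging over $b'\sim y$ yields $W\le\Gamma/2+\delta$.

Second, player~1 can keep $a$ and redraw the guess. Let $\xi[a,l]:=\sign C[a,l]$ and $\bar\xi_l:=\sum_ax_a\xi[a,l]$. When recommended $a$, the player guesses $l\in[k]$ with probability
\[
p[a,l]:=q\Big(1+\frac{\xi[a,l]-\bar\xi_l}2\Big)\in[0,2q],
\]
and makes no guess otherwise. This is well defined because $2qk=1$. It is safe because $\sum_ax_ap[a,l]=q$ for every $l$. The new guess is correct with probability
\[
\sum_{a,b}\big(x_ay_b+C[a,b]\big)p[a,b]=q+\frac q2\,\Gamma,
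\]
where we used that the columns of $C$ sum to zero. The bet then pays $2+\Gamma$, so $\Gamma\le W+\delta$. Together with $W\le\Gamma/2+\delta$, this gives $\Gamma\le4\delta$ and $W\ge-\delta$.

Third, player~1 can keep $j$ and replace $a$ with a fixed $a'$, which is safe. Hence,
\[
U(a',y)\le U(\pi)+\delta\le U(x,y)+3\delta.
\]
By \eqref{eq:p2}, we also have $V(x,b')\le V(x,y)+4\delta$ for all $b'$. Thus, $(x,y)$ is a $4\delta$-approximate Nash equilibrium of $(U,V)$. Since $s=k(k+1)$, the choice $\epsilon=\frac1{20s}$ gives $4\delta\le\frac1k$.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:many}}\label{app:many}

\begin{proof}[Proof of Lemma~\ref{lem:kkm}]
We use the following theorem of \citet{kkm1929}. If $C_1,\dots,C_n\subseteq\Delta_{[n]}$ are closed, and every $\lambda\in\Delta_{[n]}$ belongs to some $C_i$ with $\lambda_i>0$, then the sets have a common point.

Let $\tau:=\epsilon/(8n)$. For $\lambda\in\Delta_{[n]}$, let $\theta(\lambda):=(1-n\tau)\lambda+\tau\mathbf 1$ and $\rho_i(\lambda):=B_i(\theta(\lambda))/\theta_i(\lambda)$. Each $\rho_i$ is continuous by (c), and $\rho_i\ge-1$ by (a) and Assumption~\ref{ass:safe}. By (b),
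\[
(1-n\tau)\sum_i\lambda_i\rho_i(\lambda)\le\frac\epsilon8-\tau\sum_i\rho_i(\lambda)\le\frac\epsilon4.
\]
Hence, $\sum_i\lambda_i\rho_i(\lambda)\le\epsilon/2$, and the sets $C_i:=\{\lambda\mid\rho_i(\lambda)\le\epsilon/2\}$ satisfy the hypothesis of the theorem. We obtain a $\theta^*$ with $\theta_i^*\ge\tau$ and $B_i(\theta^*)\le\epsilon\theta_i^*/2$ for all $i$.

Let $\delta:=\epsilon\tau/(4L)$. Every $\theta\in\Delta_{[n]}$ with $\|\theta-\theta^*\|_1\le\delta$ has positive entries and satisfies
\[
B_i(\theta)-\epsilon\theta_i\le-\epsilon\tau/2+(L+1)\delta\le0\qquad\forall i.
\]
The grid of points of $\Delta_{[n]}$ with denominator $\lceil n/\delta\rceil$ contains such a $\theta$, and it has $(nL/\epsilon)^{O(n)}$ elements. We scan it for a point with positive entries and $B_i(\theta)\le\epsilon\theta_i$ for all $i$. By (a), the corresponding $z(\theta)$ is a constrained $\epsilon$-CCE.
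\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:certificate}]
For fixed $v$, the points $x^{v,j}$ are the iterates of online gradient ascent with lazy projections. For any sequence of vectors $\eta^{v,j}$, this method guarantees
\[
\sum_{j}\eta^{v,j}\cdot(y-x^{v,j})\le\frac{\|y\|_2^2}{2\nu}+\nu\sum_j\|\eta^{v,j}\|_2^2\qquad\forall y\in K;
\]
see \citet[Section~2]{shalev2012}. We have $\|y\|_2^2\le n$ and $\|\eta^{v,j}\|_2^2\le n^2d$. By the choice of $\nu$ and $J$, the right-hand side is at most $\kappa J$.

Given $\theta\in\Delta_{[n]}$, draw $v\sim\omega(\theta)$ and a uniform $j\in[J]$. Let $(z,\eta,x):=(z^{v,j},\eta^{v,j},x^{v,j})$, and set
\[
z(\theta):=\E[z],\quad\bar x:=\E[x],\quad\bar\eta:=\E[\eta],\quad\zeta:=\E[\eta\cdot x],\quad\bar r_i(h_i):=\E[r_i(h_i,z)].
\]
The marginals of $z(\theta)$ are $\bar x\in K$, so $z(\theta)\in\Sf$. Let $(\eta',x')$ be an independent copy of $(\eta,x)$. All the weight vectors $v$ involved are within distance $\kappa$ of $\theta$ and of each other. Therefore, \eqref{eq:c1}, the regret bound, and \eqref{eq:c2} give, respectively,
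\begin{align}
\textstyle\sum_i\theta_i\bar r_i(h_i)&\le\bar\eta\cdot h-\zeta+2\kappa&&\forall h\in X,\label{eq:I}\\
\bar\eta\cdot y&\le\zeta+\kappa&&\forall y\in K,\label{eq:II}\\
\zeta-\bar\eta\cdot\bar x=\tfrac12\E\big[(\eta-\eta')\cdot(x-x')\big]&\le2\kappa.\label{eq:III}
\end{align}
We combine \eqref{eq:I} with \eqref{eq:II} at $y=\bar x$, and then \eqref{eq:II} with \eqref{eq:III}, to get
\begin{equation}\label{eq:normal}
\sum_i\theta_i\bar r_i(h_i)\le\bar\eta\cdot(h-\bar x)+3\kappa\quad\forall h\in X,\qquad\quad
\bar\eta\cdot(y-\bar x)\le3\kappa\quad\forall y\in K.
\end{equation}
Let $\bar\eta_i$ be the block of $\bar\eta$ that corresponds to player $i$, and define
\[
B_i(\theta):=3\kappa+\max_{h_i\in X_i}\big\{\theta_i\bar r_i(h_i)-\bar\eta_i\cdot(h_i-\bar x_i)\big\}.
\]
This takes one linear maximization over $X_i$ to evaluate. It remains to check the three properties of Definition~\ref{def:certificate}.

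(a) If $h_i$ is safe at $z(\theta)$, then $y=(h_i,\bar x_{-i})\in K$, and \eqref{eq:normal} gives $\bar\eta_i\cdot(h_i-\bar x_i)\le3\kappa$. By convexity, $\theta_ir_i(h_i,z(\theta))\le\theta_i\bar r_i(h_i)\le B_i(\theta)$.

(b) Applying the first inequality in \eqref{eq:normal} to the profile of maximizers gives $\sum_iB_i(\theta)\le3n\kappa+3\kappa\le6n\kappa\le\epsilon/8$.

(c) Suppose that $\theta$ moves by $\delta$ in the $\ell_1$-norm. By \eqref{eq:omega}, $\bar r_i(h_i)$ moves by at most $2N\delta$, the vector $\bar\eta$ by at most $2nN\delta$ in the $\ell_\infty$-norm, and $\bar x_i$ by at most $2N\delta$ in the $\ell_1$-norm. Hence, $B_i$ moves by at most $(1+2N+4nN+2nN)\delta\le9nN\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
We replace correlated strategies with pairs $z=(\mu,y)$, where $\mu$ is a finitely supported distribution over $X$ and $y\in X$. We set $x(z):=y$, $\Sf:=\{z\mid y\in K\}$, and
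\[
r_i(h_i,z):=\frac{\epsilon}{16n}\,\E_{x\sim\mu}\big[F_i(x)\cdot(h_i-x_i)\big]+\frac1{4n}\big\|\E_\mu[x]-y\big\|_1.
\]
Let $R_i(z)$ be the maximum of $r_i(h_i,z)$ over the $h_i$ with $(h_i,y_{-i})\in K$. Each $r_i$ takes values in $[-1,1]$, is affine in $h_i$, and is convex in $z$. Property (P1) holds when $\mu$ is the point mass at $h$ and $y=h$. Property (P2) holds by changing $y$ and keeping $\mu$. For $z\in\Sf$, the deviation $h_i=y_i$ is allowed, so $R_i(z)\ge-1$.

These are the only facts used in Lemmas~\ref{lem:kkm} and~\ref{lem:certificate} and in the construction of the response in Lemma~\ref{lem:extension}. We run the algorithm with accuracy $\epsilon':=\epsilon^2/(16n)$ in place of $\epsilon$.

Lines~4 and~5 of Algorithm~\ref{alg:records} need a new implementation, which must solve \eqref{eq:ext} up to an additive error $\kappa$. We use the method of \citet{freund1999}. In round $l$, online gradient ascent over $X$ proposes a point $h^l$. Multiplicative weights proposes $(\alpha^l,\beta^l)$, a distribution over one special expert and one expert per existing record. We compute the explicit response $(\hat z^l,\hat\eta^l)$ from the proof of Lemma~\ref{lem:extension}. The first learner receives the affine reward
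\[
f_l(h):=g_\theta(h,\hat z^l)-\hat\eta^l\cdot(h-x).
\]
The special expert receives $f_l(h^l)$, and expert $k$ receives $(\hat\eta^l-\eta^k)\cdot(x-x^k)-e_k$.

The expected reward of multiplicative weights in round $l$ is $\Lambda(\hat z^l,\hat\eta^l)\le0$. Rewards and gradients are bounded by $\poly(n,d)$. So, after a number of rounds polynomial in $n$, $d$, $1/\kappa$, and the length of the list, both learners have average regret at most $\kappa/2$. At that point, every expert has average reward at most $\kappa/2$, and the average of the $f_l$ is at most $\kappa$ on all of $X$. By convexity, the average response satisfies \eqref{eq:ext} up to $\kappa$, and the list stays consistent. Each round introduces at most one new support point, so the total work is $(n/\epsilon)^{O(n)}\poly(d)$.

The output is a pair $(\mu,y)$ with $y\in K$ and $R_i\le\epsilon'$ for all $i$. Dropping the second term of $r_i$ gives $\E_\mu[F_i(x)\cdot(h_i-x_i)]\le\epsilon$ whenever $(h_i,y_{-i})\in K$, and concavity turns this into the incentive guarantee. Finally, take $h_i=y_i$. The first term of $r_i$ is at least $-\epsilon/(8n)$, so $\|\E_\mu[x]-y\|_1\le\epsilon^2/4+\epsilon/2\le\epsilon$.
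\end{proof}

\end{document}
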